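\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Bloch spectrum determines the potential of a Schr\"odinger operator on a metric graph}
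\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse spectral problem for Schr\"odinger operators with integrable potentials and $\delta$-couplings on finite metric graphs without leaves and tadpoles. The only data are the spectra, or for non-compact graphs the regularised traces, of the operator in the presence of magnetic fluxes. Our main result is that on a graph with $E$ edges and at least three vertices, $2E+2$ such spectra determine the potential and the couplings, unless an explicit and non-generic resonance occurs. The edge lengths are arbitrary, except that two edges forming a minimal cut must differ in length. We also show that resonances do produce isospectral deformations, and that on simple graphs with generic lengths all such deformations are finite-dimensional.
\end{abstract}

\noindent{\small{\bf Keywords:} Quantum graph, Schr\"odinger operator, inverse spectral problem, Bloch spectrum}\\
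{\small{\bf Mathematics Subject Classification:} 81Q35; 34A55; 34B45; 58J53}

\section{Introduction}

A Schr\"odinger operator $H=-\Delta+V$ on a metric graph is built from three ingredients: the graph with its edge lengths, the conditions in the vertices, and the potential $V$. Such quantum graphs describe waves in thin branched structures and are a testing ground for spectral geometry, see \cite{BK,Kur24}. The basic inverse problem is to decide which of the ingredients can be recovered from eigenvalues.

For the graph itself much is known. Among simple graphs with rationally independent lengths the spectrum of the Laplacian determines the graph \cite{GS,KN}, and there is a counterpart for graphs with external edges \cite{KPS}. Rueckriemen \cite{Rue} dispensed with the arithmetic assumption by using the \emph{Bloch spectrum}, i.e., the spectra obtained when magnetic fluxes are threaded through the cycles. He showed that the Bloch spectrum of the Laplacian determines the length of a shortest closed walk in every homology class, and that it determines every planar $3$-connected graph.

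The potential is harder to reach. Bolte, Egger and Rueckriemen \cite{BER} obtained the full small-time expansion of the (regularised) heat trace of $H$. Its coefficients are integrals of local expressions in $V$ together with vertex terms. Invariants of this type can single out $V=0$ \cite{Dav}, but not a general potential. General potentials have been recovered, in the tradition of Borg's two-spectra theorem \cite{Borg}, from data attached to vertices: Weyl functions, or spectra of problems with altered vertex conditions. This was done for trees in \cite{Bel,BW} and for graphs with cycles in \cite{Yur}; see \cite{AE,Bon} for recent work. Closest to the present paper is Kurasov's magnetic boundary control \cite{Kur10,Kur24}, where the Weyl function at a set of contact vertices is given as a function of the fluxes. It is natural to ask whether the Bloch spectrum alone would do. On the circle it does not, since a generic potential then lies on an infinite-dimensional isospectral torus \cite{MT}. For tori of higher dimension and for discrete tori, on the other hand, there are rigidity theorems \cite{ERT,Kap}. We are not aware of a corresponding theorem for metric graphs.

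In this paper we prove such a theorem. On a compact graph without leaves and tadpoles and with at least three vertices, the Bloch spectrum determines an integrable potential and the $\delta$-couplings in the vertices, provided that the operator is non-resonant. Non-resonance is an explicit condition, which any potential satisfies after almost every constant shift on the edges. Nothing is assumed about the competing operator. Only $2E+2$ fluxes are needed, where $E$ is the number of edges, and they can be chosen once and for all. No vertex has to be observed or modified. If the graph is $3$-edge-connected the lengths are arbitrary; otherwise two edges forming a minimal cut must have different lengths. For non-compact graphs, where the data are the regularised traces of \cite{BER}, the only possible obstruction is a cycle whose edges share a Dirichlet eigenvalue. This obstruction does occur, on every graph that we consider.

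The proof uses the part of the resolvent trace that lies beyond all orders of the expansion in \cite{BER}. As in \cite{Rue}, Fourier analysis in the fluxes isolates the closed walks in one homology class, and at large negative energies the shortest of them dominate. We show that these leading terms control all the others well enough to determine the Dirichlet-to-Neumann matrix of the vertices \emph{exactly}, up to an energy-dependent diagonal scaling. The scaling is then removed by a study of its zeros and poles.

Section~\ref{sec:QG} introduces the graphs, the operators and the notion of resonance. In Section~\ref{sec:res} the regularised resolvent trace is expressed through a secular function, and in Section~\ref{sec:flux} the Bloch spectrum is reduced to finitely many fluxes. Section~\ref{sec:walks} contains a combinatorial result on shortest closed walks, which enters the asymptotic analysis of Section~\ref{sec:asy}. The scaling is removed in Section~\ref{sec:M}. The main result, Theorem~\ref{thm:main}, is proven in Section~\ref{sec:pot}, where we also construct isospectral deformations.

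\section{Quantum graphs}
\label{sec:QG}

Let $\Gamma$ be a finite, connected metric graph with vertex set $\cV$. We write $\cE$ for the set of internal edges and put $E=|\cE|$. Every $e\in\cE$ is given an orientation and is identified with an interval $[0,l_e]$. In addition, $n_v\geq0$ external edges, i.e., copies of the half-line, may be attached to a vertex $v$. The graph is compact if there are none. From now on an edge means an internal edge, and $d_v$ is the number of edges at $v$. Parallel edges are allowed. A cycle is a closed path that repeats neither an edge nor a vertex, so that two parallel edges form a cycle. A bridge is an edge that lies on no cycle, and a tadpole is an edge whose ends coincide.

\begin{defn}
\label{def:adm}
The graph $\Gamma$ is \emph{admissible} if
\begin{itemize}
\item[(i)] it has no tadpoles, and $d_v\geq3$ for all $v\in\cV$;
\item[(ii)] whenever two edges, neither of them a bridge, disconnect $\Gamma$, they have different lengths;
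\item[(iii)] $n_v=0$ for at least one vertex.
\end{itemize}
\end{defn}

Kirchhoff vertices of degree two can be absorbed into edges, so for compact graphs (i) excludes tadpoles and leaves. Condition (ii) is void for $3$-edge-connected graphs, and (iii) is void for compact ones. Throughout the paper $\Gamma$ is admissible.

Let $V$ be real, integrable on the internal edges and zero on the external ones, and let $\alpha\in\R^{\cV}$. For a vector of fluxes $\theta\in\R^{\cE}$ we denote by $H^\theta$ the self-adjoint operator in $L^2(\Gamma)$ associated with the closed, semibounded form
\begin{equation}
\label{form}
q_\theta[\psi]=\int_\Gamma\Big(|\psi'+\ui B\psi|^2+V|\psi|^2\Big)\,\ud x+\sum_{v\in\cV}\alpha_v|\psi(v)|^2 .
\end{equation}
Its domain consists of the continuous functions that are edgewise in $H^1$. Here $B=\theta_e/l_e$ on $e\in\cE$, and $B=0$ on external edges. Thus $H=H^0$ is the operator $-\Delta+V$ with $\delta$-couplings of strengths $\alpha_v$, and $\alpha=0$ gives Kirchhoff conditions. Up to unitary equivalence $H^\theta$ depends only on the total fluxes through the cycles modulo $2\pi$.

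A second operator on the same graph is denoted by $\wt H$, and all quantities derived from it carry a tilde. We write $\lambda\ll0$ for `all sufficiently negative $\lambda$'.

\begin{defn}
\label{def:iso}
The operators $H$ and $\wt H$ are \emph{isospectral at the flux $\theta$} if
\[
\tr\big((H^\theta-\lambda)^{-1}-(\wt H^\theta-\lambda)^{-1}\big)=0,\qquad\lambda\ll0 .
\]
They are \emph{Bloch isospectral} if this holds for every $\theta$.
\end{defn}

The trace exists by Lemma~\ref{lem:trace} below. On a compact graph the definition says that $H^\theta$ and $\wt H^\theta$ have the same eigenvalues with the same multiplicities. On a non-compact graph it says that the regularised resolvent traces of \cite{BER} agree; these are the Laplace transforms of the regularised heat traces.

For $U\subset\cV$ let $H^\theta_U$ be the operator obtained by restricting \eqref{form} to functions that vanish on $U$. The operator $H_U=H_U^0$ is a direct sum over the connected components of $\Gamma\setminus U$, and we call the summands its \emph{pieces}. For $U=\cV$ the pieces are the single edges with Dirichlet conditions at both ends, together with the external edges.

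\begin{defn}
\label{def:res}
A cycle is \emph{resonant} for $H$ if all its edges have a Dirichlet eigenvalue in common. If $\Gamma$ is compact, we call $H$ \emph{non-resonant} if, for every $U\subset\cV$, different pieces of $H_U$ have disjoint spectra.
\end{defn}

A non-resonant operator has no resonant cycle. Both properties are generic in a strong sense.

\begin{lemma}
\label{lem:gen}
Fix $V$ and $\alpha$, and for $c\in\R^{\cE}$ add the constant $c_e$ to the potential on each edge $e$. For all $c$ outside a meagre set of measure zero the resulting operator has no resonant cycle and, if $\Gamma$ is compact, is non-resonant.
\end{lemma}

\begin{proof}
Fix $U$, two compact pieces of $H_U$, and indices $i,j$. The set of $c$ for which the $i$-th eigenvalue of the first piece equals the $j$-th eigenvalue of the second one is closed. Adding the same constant on all edges of the first piece translates its spectrum and leaves the second piece unchanged. Hence the set meets every line in this direction exactly once, and so it is nowhere dense and of measure zero. There are countably many such sets.
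\end{proof}

\section{Resolvents and secular functions}
\label{sec:res}

Let $e$ be an edge with ends $v$ and $w$. Let $\varphi$ solve $-\varphi''+V\varphi=\lambda\varphi$ on $e$, with $\varphi(w)=0$ and $\varphi'(w)=1$, where derivatives are taken in the direction from $w$ to $v$. We put
\[
s_e(\lambda)=\varphi(v),\qquad m_{e,v}(\lambda)=\frac{\varphi'(v)}{\varphi(v)} .
\]
The following facts are classical, see \cite{Mar,PT,Sim}. The function $s_e$ is entire of order $1/2$ and does not change when $v$ and $w$ are interchanged. Its zeros are simple. They are the Dirichlet eigenvalues of $e$ and satisfy
\begin{equation}
\label{dirasy}
\mu_{e,j}=(\pi j/l_e)^2+O(1),\qquad j\to\infty .
\end{equation}
The function $-m_{e,v}$ is a meromorphic Herglotz function. The residue $\rho_{e,v}(\mu)>0$ of $m_{e,v}$ at a Dirichlet eigenvalue $\mu$ is the square of the derivative at $v$ of the normalised eigenfunction, and
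\begin{equation}
\label{resprod}
\rho_{e,v}(\mu)\,\rho_{e,w}(\mu)=\big(\partial_\lambda s_e(\mu)\big)^{-2}.
\end{equation}
As $\kappa\to\infty$,
\begin{equation}
\label{edgeasy}
s_e(-\kappa^2)=\frac{\ue^{\kappa l_e}}{2\kappa}\big(1+o(1)\big),\qquad m_{e,v}(-\kappa^2)=\kappa+o(1).
\end{equation}
By the Herglotz representation and \eqref{edgeasy}, the poles and residues determine $m_{e,v}$. By the Borg--Marchenko theorem, $m_{e,v}$ determines the integrable potential on $e$.

A bond $b$ is an edge together with a direction. We put $s_b=s_e$, and $\theta_b=\pm\theta_e$ according to whether the direction agrees with the orientation of $e$. The Dirichlet-to-Neumann matrix $M(\lambda,\theta)$ is indexed by $\cV$ and has the entries
\begin{equation}
\label{defM}
M_{vv}=\alpha_v+n_v\sqrt{-\lambda}+\sum_{e\sim v}m_{e,v}(\lambda),\qquad
M_{vw}=-\sum_{b:\,v\to w}\frac{\ue^{\ui\theta_b}}{s_b(\lambda)}\quad(v\neq w).
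\end{equation}
Denoting principal submatrices by a subscript, we define the secular functions
\begin{equation}
\label{defD}
D_U(\lambda,\theta)=\det M_{\cV\setminus U}(\lambda,\theta)\prod_{e\in\cE}s_e(\lambda),\qquad F=D_\emptyset .
\end{equation}
Let $R_{\rm ex}(\lambda)$ be the resolvent of the Dirichlet Laplacian on the external edges, extended by zero to the internal ones. The next lemma is a form of Krein's formula, cf.\ \cite{BGP}.

\begin{lemma}
\label{lem:trace}
For $\lambda\ll0$ the operator $(H_U^\theta-\lambda)^{-1}-R_{\rm ex}(\lambda)$ is trace class, and
\begin{equation}
\label{traceD}
\tr\big((H_U^\theta-\lambda)^{-1}-R_{\rm ex}(\lambda)\big)=-\partial_\lambda\log D_U(\lambda,\theta).
\end{equation}
If $\Gamma$ is compact, $D_U(\cdot,\theta)$ is entire, and its zeros are the eigenvalues of $H^\theta_U$ with their multiplicities.
\end{lemma}

\begin{proof}
Let $\lambda$ lie below the spectrum of $H_U^\theta$. For $f\in\C^{\cV\setminus U}$ let $\Psi f$ be the square-integrable, edgewise solution of the eigenvalue equation that takes the values $f$ on $\cV\setminus U$ and vanishes on $U$. An integration by parts shows that, with respect to the form $q_\theta-\lambda$, the function $\Psi f$ is orthogonal to all functions vanishing on $\cV$, and that $(q_\theta-\lambda)[\Psi f]=\langle f,M_{\cV\setminus U}f\rangle$. Therefore
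\[
(H_U^\theta-\lambda)^{-1}=(H_{\cV}^\theta-\lambda)^{-1}+\Psi M_{\cV\setminus U}^{-1}\Psi^* .
\]
Since $\partial_\lambda\Psi f$ vanishes on $\cV$, we also have $\partial_\lambda M_{\cV\setminus U}=-\Psi^*\Psi$. Hence the last term has trace $-\partial_\lambda\log\det M_{\cV\setminus U}$. The first term is the direct sum of $R_{\rm ex}(\lambda)$ and the Dirichlet resolvents of the edges, and by Hadamard's theorem the latter have the traces $-\partial_\lambda\log s_e$. This proves \eqref{traceD}.

If $\Gamma$ is compact, the left-hand side of \eqref{traceD} is $\sum_j(\lambda_j-\lambda)^{-1}$, where $\lambda_j$ are the eigenvalues. An integration gives
\begin{equation}
\label{canprod}
D_U(\lambda,\theta)=D_U(\lambda_*,\theta)\prod_j\frac{\lambda_j-\lambda}{\lambda_j-\lambda_*}
\end{equation}
for any fixed $\lambda_*$ below the spectrum.
\end{proof}

\begin{rem}
\label{rem:prod}
Suppose that a quotient of two products of the form \eqref{canprod} is entire and tends to $1$ as $\lambda\to-\infty$. Then it is identically $1$. Indeed, after cancellation it is again a product of this form, and any remaining factor would make it unbounded as $\lambda\to-\infty$.
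\end{rem}

For $\lambda\ll0$ all $s_e$ and $M_{vv}$ are positive. For an edge $e$ with ends $v,w$ we then put
\begin{equation}
\label{defg}
g_e(\lambda)=\frac{1}{s_e\sqrt{M_{vv}M_{ww}}},\qquad\text{and}\qquad a(\lambda)=\prod_{e\in\cE}s_e\prod_{v\in\cV}M_{vv}.
\end{equation}
For arbitrary $g\in\R^{\cE}$ let $A(g,\theta)$ be the matrix with entries $A_{vw}=\sum_{b:\,v\to w}g_b\,\ue^{\ui\theta_b}$, where $g_b=g_e$ for both directions of $e$, and let $Q(g,\theta)=\det(\one-A(g,\theta))$. Extracting the diagonal of $M$ we obtain
\begin{equation}
\label{factor}
F(\lambda,\theta)=a\,Q(g,\theta),\qquad
D_U(\lambda,\theta)\prod_{v\in U}M_{vv}=a\det\big(\one-A(g,\theta)\big)_{\cV\setminus U},
\end{equation}
with $a=a(\lambda)$ and $g=g(\lambda)$. By \eqref{edgeasy},
\begin{equation}
\label{gasy}
g_e(-\kappa^2)=\frac{2+o(1)}{\sqrt{(d_v+n_v)(d_w+n_w)}}\;\ue^{-\kappa l_e}.
\end{equation}
The leading terms in \eqref{edgeasy} and \eqref{gasy} do not involve $V$ or $\alpha$. Hence $\wt s_e/s_e$, $\wt M_{vv}/M_{vv}$ and $\wt D_U/D_U$ all tend to $1$ as $\lambda\to-\infty$. Together with \eqref{traceD} this gives the following.

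\begin{cor}
\label{cor:F}
The operators $H$ and $\wt H$ are isospectral at the flux $\theta$ if and only if $\wt F(\lambda,\theta)=F(\lambda,\theta)$ for $\lambda\ll0$.
\end{cor}

\section{Reduction to finitely many fluxes}
\label{sec:flux}

At a fixed energy the dependence of $F$ on the fluxes is governed by only $E+1$ numbers. This is why finitely many fluxes carry all the information.

\begin{defn}
\label{def:suff}
A finite set $\Theta\subset\R^{\cE}$ is \emph{sufficient} if, for all $a,\wt a>0$ and $g,\wt g\in\R^{\cE}$, the identity $aQ(g,\theta)=\wt aQ(\wt g,\theta)$ for $\theta\in\Theta$ implies the same identity for all $\theta\in\R^{\cE}$.
\end{defn}

This notion depends only on the combinatorial graph. The second part of the next lemma is a dimension count of the kind used by Sontag \cite{Son}.

\begin{lemma}
\label{lem:suff}
The set $\{0,\pi\}^{\cE}$ is sufficient. So is every $(2E+2)$-tuple of fluxes outside a closed set of measure zero.
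\end{lemma}

\begin{proof}
Expand the determinant $Q$ into permutations. A non-trivial cycle of a permutation contributes either an edge traversed back and forth, which carries no phase, or a cycle $\gamma$ of $\Gamma$. The two directions of $\gamma$ combine to a factor $\cos\theta(\gamma)$, where $\theta(\gamma)$ is the flux through $\gamma$. Thus
\[
Q(g,\theta)=\sum_ZQ_Z(g)\prod_{\gamma\subset Z}\cos\theta(\gamma),
\]
where $Z$ runs over the unions of vertex-disjoint cycles, including the empty one. On the group $\{0,\pi\}^{\cE}$ the product equals $\prod_{e\in Z}\cos\theta_e$. These are distinct characters, so the values on this group determine all coefficients.

For the second statement we regard $\theta$ as a point of the torus $\mathbb{T}^E$, a real algebraic variety. For $\xi=(c,g,\wt g)\in\R^{2E+1}$ put $P_\xi(\theta)=Q(g,\theta)-c\,Q(\wt g,\theta)$, and let $N=2E+2$. The set
\[
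\big\{(\xi,\theta^1,\dots,\theta^N);\ P_\xi\not\equiv0,\ P_\xi(\theta^1)=\dots=P_\xi(\theta^N)=0\big\}
\]
is semi-algebraic, and its fibre over any $\xi$ has dimension at most $N(E-1)$. Its dimension is therefore at most $2E+1+N(E-1)=NE-1$. The same bound holds for the closure of its projection to $(\mathbb{T}^E)^N$, see \cite[Section 2.8]{BCR}. Every tuple outside this closure is sufficient.
\end{proof}

\begin{cor}
\label{cor:Bloch}
If $H$ and $\wt H$ are isospectral at every flux in a sufficient set, there is a $\lambda_*$ such that $\wt F(\lambda,\theta)=F(\lambda,\theta)$ for all $\lambda\leq\lambda_*$ and all $\theta$. In particular, they are Bloch isospectral.
\end{cor}

\begin{proof}
Combine Corollary~\ref{cor:F} with \eqref{factor}.
\end{proof}

\section{Shortest closed walks}
\label{sec:walks}

A closed walk $p$ is a finite sequence of $|p|$ consecutive bonds that ends where it starts; backtracking is allowed. Let $n(p)\in\N_0^{\cE}$ count how often each edge is traversed, and let $h(p)\in\Z^{\cE}$ count the traversals with signs according to the orientations. The length of $p$ is $n(p)\cdot l$. The vector $h(p)$ is an integer circulation, which we identify with the homology class of $p$.

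\begin{defn}
A vector $n\in\N_0^{\cE}$ is \emph{extremal} for a class $h\neq0$ if $n=n(p)$ for some closed walk $p$ in the class $h$, and every closed walk $p'$ in this class with $n(p')\neq n$ is strictly longer than $p$.
\end{defn}

\begin{prop}
\label{prop:span}
The extremal vectors span $\R^{\cE}$.
\end{prop}

\begin{proof}
Let $u\in\R^{\cE}$ be orthogonal to all extremal vectors. For a set $J$ of edges we write $u(J)=\sum_{e\in J}u_e$ and denote its indicator vector by $\one_J$. We have to show that $u=0$.

\emph{Step 1: connecting sets.} Let $h\neq0$ be a class, let $K=\supp h$, and write $|h|=(|h_e|)_{e\in\cE}$. Call $J\subset\cE\setminus K$ a connecting set for $K$ if $K\cup J$ is connected. Every closed walk in the class $h$ satisfies $n(p)=|h|+2k$ for some $k\in\N_0^{\cE}$, and $\supp k\setminus K$ is a connecting set. Conversely, if $J$ is a connecting set, take $|h_e|$ copies of each $e\in K$, directed according to the sign of $h_e$, and both directions of each $e\in J$. An Euler circuit of this directed graph is a closed walk in the class $h$ with $n(p)=|h|+2\cdot\one_J$. Consequently, if there is a unique connecting set $J$ of least total length, then $|h|+2\cdot\one_J$ is extremal.

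For a cycle $\gamma$ we have $J=\emptyset$, so $u(\gamma)=0$. Any integer circulation is a sum of cycles that are directed according to its signs, hence $u\cdot|h|=0$ for every $h$. Moreover, any non-empty union of cycles $\gamma_1,\dots,\gamma_k$ is the support of a class, for example of $\sum_i2^i\gamma_i$. We have shown:
\begin{quote}
$(*)$ If a non-empty union of cycles has a unique shortest connecting set $J$, then $u(J)=0$.
\end{quote}

\emph{Step 2: bridges.} Delete all bridges and call the remaining components clusters. A cluster that contains an edge is a connected union of cycles, and we call it cyclic. Any other cluster is a single vertex at which at least three bridges meet. Contracting the clusters yields a tree whose edges are the bridges and whose leaves are cyclic.

Let $P$ be a path in this tree with two cyclic ends, and let $K$ be the union of the cyclic clusters on $P$. Every bridge of $P$ separates two parts of $K$, and $K\cup P$ is connected. Thus $P$ is the unique shortest connecting set, and $u(P)=0$ by $(*)$. Next let $P$ lead from a non-cyclic cluster $x$ to a cyclic one. Choose paths $P'$ and $P''$ from $x$ to cyclic clusters such that the three paths leave $x$ through different bridges. The three sums of two of the numbers $u(P),u(P'),u(P'')$ vanish, so $u(P)=0$. Hence $u$ sums to zero on every path that ends in a cyclic cluster. Every bridge is the difference of two such paths, one of which may be empty. Therefore $u$ vanishes on all bridges.

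\emph{Step 3: the remaining edges.} Let $e$ be an edge that is not a bridge. Let $C$ consist of $e$ and of those edges that lie on every path joining the ends of $e$ in $\Gamma-e$, and put $m=|C|$. Deleting $C$ leaves $m$ components $B_1,\dots,B_m$ arranged in a ring. We number $C=\{e_1,\dots,e_m\}$ so that $e_i$ joins $B_i$ to $B_{i+1}$, with indices taken modulo $m$. Call the two ends of $e_{i-1}$ and $e_i$ in $B_i$ the terminals of $B_i$. No single edge of $B_i$ separates them, since such an edge would belong to $C$. By Menger's theorem they are joined by two edge-disjoint paths in $B_i$, which are empty if the terminals coincide. Together with $C$ the first paths form a cycle $\gamma$ and the second paths form a cycle $\gamma'$. We have $\one_\gamma+\one_{\gamma'}=2\cdot\one_C+\one_Y$, where all degrees in $Y$ are even. Thus $Y$ is an edge-disjoint union of cycles, and Step 1 gives
\begin{equation}
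\label{uC}
u(C)=0 .
\end{equation}
If $m=1$ this is $u_e=0$, so let $m\geq2$.

A bridge of $B_i$ does not separate the terminals. It is therefore a bridge of $\Gamma$, and it cuts off a part of $B_i$ that contains a cycle, because all degrees are at least three. Also, $B_i$ is not a single vertex, for that vertex would have degree two. Hence every $B_i$ contains a cycle. Fix $i$. Let $K$ be the union of all cycles in $B_i$ and in $B_{i+1}$, and let $J_0$ be the set of their bridges. Every connecting set for $K$ contains $J_0$, and it contains either $e_i$ or all the other edges of $C$. On the other hand, $J_0\cup\{e_i\}$ is a connecting set. It is thus the unique shortest one if
\begin{equation}
\label{shortedge}
l_{e_i}<\sum_{j\neq i}l_{e_j},
\end{equation}
and in this case $(*)$ and Step 2 give $u_{e_i}=0$. The inequality \eqref{shortedge} can fail for two indices only if $m=2$ and $l_{e_1}=l_{e_2}$, which Definition~\ref{def:adm}(ii) excludes. So $u$ vanishes on all but at most one edge of $C$, and by \eqref{uC} it vanishes on all of $C$.
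\end{proof}

\section{Asymptotics of the secular function}
\label{sec:asy}

When all $g_e>0$ are small, the expansion $\log\det(\one-A)=-\sum_j\tr A^j/j$ converges absolutely and reads
\begin{equation}
\label{walkexp}
\log Q(g,\theta)=-\sum_hW_h(g)\,\ue^{\ui\theta\cdot h},\qquad
W_h(g)=\sum_{p:\,h(p)=h}\frac{g^{n(p)}}{|p|},
\end{equation}
where $g^n=\prod_eg_e^{n_e}$. By \eqref{traceD} and \eqref{factor} this is an exact expansion of the resolvent trace in closed walks. All its flux-dependent terms are exponentially small as $\lambda\to-\infty$.

We use the coordinates $x_e=\log g_e$. For a fixed constant $C_0>1$ let
\[
\Omega_\kappa=\big\{x\in\R^{\cE};\ |x_e+\kappa l_e|\leq\log C_0\ \text{ for all }e\big\}.
\]

\begin{lemma}
\label{lem:grad}
If $n$ is extremal for $h$, there is an $\varepsilon>0$ such that
\[
\nabla_x\log W_h=n+O(\ue^{-\varepsilon\kappa}),\qquad\kappa\to\infty,
\]
uniformly for $x\in\Omega_\kappa$.
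\end{lemma}

\begin{proof}
Only finitely many closed walks have length below a given bound. Hence there is an $\varepsilon>0$ such that every walk $p$ in the class $h$ with $n(p)\neq n$ has length at least $n\cdot l+\varepsilon$. Choose $\kappa_0$ with $2EC_0\,\ue^{-\kappa_0\min_el_e}\leq1/2$. There are at most $(2E)^j$ closed walks with $j$ bonds, so for $\kappa\geq\kappa_0$ and $x\in\Omega_\kappa$,
\[
\sum_{\substack{h(p)=h\\ n(p)\neq n}}g^{n(p)}
\leq\ue^{-(\kappa-\kappa_0)(n\cdot l+\varepsilon)}\sum_pC_0^{|p|}\,\ue^{-\kappa_0\,n(p)\cdot l}
\leq\ue^{-(\kappa-\kappa_0)(n\cdot l+\varepsilon)} .
\]
All terms of $W_h$ are positive, so $W_h\geq c\,\ue^{-\kappa\,n\cdot l}$ with some $c>0$. Finally,
\[
\nabla_x\log W_h-n=\frac{1}{W_h}\sum_{\substack{h(p)=h\\ n(p)\neq n}}\frac{n(p)-n}{|p|}\,g^{n(p)},
\]
and the vectors $(n(p)-n)/|p|$ are bounded.
\end{proof}

This asymptotic statement has an exact consequence. We put
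\begin{equation}
\label{defr}
r_v(\lambda)=\frac{\wt M_{vv}(\lambda)}{M_{vv}(\lambda)},\qquad v\in\cV .
\end{equation}

\begin{theorem}
\label{thm:gauge}
The operators $H$ and $\wt H$ are Bloch isospectral if and only if $\wt g(\lambda)=g(\lambda)$ and $\wt a(\lambda)=a(\lambda)$ for $\lambda\ll0$. In this case, for $\lambda\ll0$,
\begin{gather}
r_vr_w=(s_e/\wt s_e)^2\quad\text{for every edge $e$ with ends $v,w$},\label{edgerel}\\
D_U=\wt D_U\prod_{v\in U}r_v\quad\text{for every }U\subset\cV .\label{Drel}
\end{gather}
\end{theorem}

\begin{proof}
The condition is sufficient by \eqref{factor} and Corollary~\ref{cor:F}. Conversely, let the operators be Bloch isospectral. By Lemma~\ref{lem:suff} and Corollary~\ref{cor:Bloch} we have $\wt F=F$ for all $\lambda\leq\lambda_*$ and all $\theta$. For $h\neq0$ the number $-W_h(g(\lambda))$ is a Fourier coefficient of $\theta\mapsto\log F(\lambda,\theta)$. Therefore
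\begin{equation}
\label{Wequal}
W_h(\wt g(\lambda))=W_h(g(\lambda)),\qquad h\neq0,\quad\lambda\ll0 .
\end{equation}
By Proposition~\ref{prop:span} there is a basis $n^1,\dots,n^E$ of $\R^{\cE}$ consisting of extremal vectors, for classes $h^1,\dots,h^E$. Let $\lambda=-\kappa^2$. By \eqref{gasy} we can fix $C_0$ so that both $x=\log g(\lambda)$ and $\wt x=\log\wt g(\lambda)$ lie in the convex set $\Omega_\kappa$ for all large $\kappa$. The mean value theorem, \eqref{Wequal} and Lemma~\ref{lem:grad} give
\[
\big(n^j+O(\ue^{-\varepsilon\kappa})\big)\cdot(\wt x-x)=0,\qquad j=1,\dots,E .
\]
For large $\kappa$ the vectors in brackets still form a basis, hence $\wt x=x$. Then $\wt a=a$ follows from $\wt F=F$. The relation \eqref{edgerel} restates $\wt g_e=g_e$, and \eqref{Drel} follows from \eqref{factor}.
\end{proof}

\section{Recovery of the Dirichlet-to-Neumann matrix}
\label{sec:M}

In this section $H$ and $\wt H$ are Bloch isospectral, and $D_U$ stands for $D_U(\cdot,0)$. Our aim is to show that $r_v\equiv1$ for all $v$. By \eqref{edgerel} we then also have $\wt s_e=s_e$ for all $e$, and we write $\wt M=M$.

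\begin{lemma}
\label{lem:sign}
Let $n_v=0$. Then $r_v$ is meromorphic on $\C$, and its zeros and poles are real and of order at most two. If all of them have even order, then $r_v\equiv1$.
\end{lemma}

\begin{proof}
The function $-M_{vv}$ is a non-constant meromorphic Herglotz function, so its zeros and poles are real and simple. The same holds for $-\wt M_{vv}$, which proves the first statement. Along the real axis $M_{vv}$ changes its sign from $+$ to $-$ exactly at its zeros, and from $-$ to $+$ exactly at its poles. Suppose that all orders of $r_v$ are even. Since $r_v>0$ for $\lambda\ll0$, the functions $M_{vv}$ and $\wt M_{vv}$ have the same sign outside a discrete set. Hence they have the same zeros and the same poles, and $r_v$ is entire. Now $M_{vv}=D_{\cV\setminus\{v\}}/D_{\cV}$, where the right-hand side may be computed on the compact graph obtained by deleting the external edges. Thus Remark~\ref{rem:prod} applies.
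\end{proof}

\begin{prop}
\label{prop:open}
If $\Gamma$ is non-compact, then $\wt M=M$.
\end{prop}

\begin{proof}
By Definition~\ref{def:adm}(iii) there is an edge joining a vertex $v$ with $n_v>0$ to a vertex $w$ with $n_w=0$. The function $r_w$ is meromorphic on $\C$, and by \eqref{edgerel} so is $r_v$. Write $M_{vv}=M^\circ_{vv}+n_v\sqrt{-\lambda}$, where $M^\circ_{vv}$ is meromorphic. Then
\[
\wt M^\circ_{vv}-r_vM^\circ_{vv}=(r_v-1)\,n_v\sqrt{-\lambda},\qquad\lambda\ll0 .
\]
As $\sqrt{-\lambda}$ has no meromorphic extension to $\C$, this forces $r_v\equiv1$. Applying \eqref{edgerel} along a path from $v$ to any vertex $x$, we see that $r_x$ is the square of a meromorphic function. If $n_x>0$ the argument just given yields $r_x\equiv1$, and if $n_x=0$ Lemma~\ref{lem:sign} does.
\end{proof}

For the rest of the section $\Gamma$ is compact. Then \eqref{edgerel} and \eqref{Drel} are identities between meromorphic functions on $\C$. Let $o_v(\lambda_0)$ be the order of $r_v$ at a point $\lambda_0$, counted positively for zeros and negatively for poles. The relation \eqref{Drel} for $U=\cV$ reads $\prod_vr_v=\prod_es_e/\wt s_e$. We square it and insert \eqref{edgerel} to obtain $\prod_vr_v^2=\prod_vr_v^{d_v}$. Hence, at every point,
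\begin{equation}
\label{balance}
\sum_{v\in\cV}(d_v-2)\,o_v(\lambda_0)=0 .
\end{equation}

\begin{defn}
A set $U\subset\cV$ is \emph{balanced} if $\sum_{v\in U}(d_v-2)=\sum_{v\notin U}(d_v-2)$.
\end{defn}

For example, a regular graph with an odd number of vertices has no balanced set.

\begin{lemma}
\label{lem:odd}
If $\wt M\neq M$, there are a real number $\lambda_0$ and a balanced set $U$ such that $o_v(\lambda_0)=1$ for $v\in U$ and $o_v(\lambda_0)=-1$ for $v\notin U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sign} some $r_v$ has odd order at some real point $\lambda_0$. By \eqref{edgerel} the orders at adjacent vertices have the same parity. So all $o_v(\lambda_0)$ are odd, and hence equal to $\pm1$. The set on which they are positive is balanced by \eqref{balance}.
\end{proof}

\begin{prop}
\label{prop:compact}
Let $\Gamma$ be compact. Then $\wt M=M$ in each of the following cases:
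\begin{itemize}
\item[(i)] $\Gamma$ has no balanced set;
\item[(ii)] $H$ is non-resonant and $|\cV|\geq3$;
\item[(iii)] $H$ and $\wt H$ are joined by a path of Bloch isospectral operators along which $(V,\alpha)$ varies continuously in $L^1(\Gamma)\times\R^{\cV}$.
\end{itemize}
\end{prop}

\begin{proof}
Case (i) follows from Lemma~\ref{lem:odd}.

In case (ii) we first show that $\wt s_e=s_e$ for every edge $e$. Let $v,w$ be the ends of $e$, and suppose that $s_e/\wt s_e$ has a zero $\mu$. By \eqref{edgerel} and \eqref{Drel},
\[
D_{\{v,w\}}=\wt D_{\{v,w\}}\,(s_e/\wt s_e)^2 ,
\]
and $\wt D_{\{v,w\}}$ is entire. So $\mu$ is a multiple eigenvalue of $H_{\{v,w\}}$. The edge $e$ is one of the pieces of this operator and has $\mu$ as a simple eigenvalue. Hence another piece has the eigenvalue $\mu$ as well, contrary to the assumption. Therefore $\wt s_e/s_e$ is entire, and it equals $1$ by Remark~\ref{rem:prod}.

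Thus $r_vr_w=1$ on every edge. Suppose that $\wt M\neq M$, and take $\lambda_0$ and $U$ from Lemma~\ref{lem:odd}. Then every edge joins $U$ to its complement, so $\sum_{v\in U}d_v=\sum_{v\notin U}d_v$. As $U$ is balanced, $U$ and its complement have the same size, which is at least two. Let $x\notin U$. The functions $M_{xx}$ and $\wt M_{xx}$ have the same poles, namely the zeros of the $s_e$ with $e\sim x$. Hence $o_x(\lambda_0)=-1$ implies $M_{xx}(\lambda_0)=0$. This means that $\lambda_0$ is an eigenvalue of the piece of $H_U$ formed by the edges at $x$. There are at least two such pieces, which again contradicts the assumption.

For case (iii) let $\Lambda$ be the union of the spectra of all $H_U$, a countable set, and let $\wt H$ be any operator that is Bloch isospectral to $H$. If some $r_v$ has a pole at $\lambda_0$, then by \eqref{balance} some $r_w$ has a zero there, because $d_w>2$ for all $w$. By \eqref{Drel} we get $D_{\{w\}}(\lambda_0)=0$, so $\lambda_0\in\Lambda$. Another application of \eqref{Drel} shows that the spectrum of every $\wt H_U$ is contained in $\Lambda$. Along the path the eigenvalues of $\wt H_U$ vary continuously, by the min-max principle, and so they are constant. By Remark~\ref{rem:prod} we obtain $\wt D_U=D_U$, and hence $r_v=D_{\{v\}}/\wt D_{\{v\}}=1$.
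\end{proof}

\section{Recovery of the potential}
\label{sec:pot}

It remains to separate the contributions of the edges to the diagonal of $M$. For $\mu\in\R$ let $\Gamma_\mu$ be the subgraph formed by the edges on which $H$ has the Dirichlet eigenvalue $\mu$.

\begin{lemma}
\label{lem:peel}
Let $\wt M=M$. Then $\wt\alpha=\alpha$, and every edge has the same Dirichlet spectrum for $H$ and for $\wt H$. If $\Gamma_\mu$ contains no cycle, then $\wt\rho_{e,v}(\mu)=\rho_{e,v}(\mu)$ for all edges $e$ of $\Gamma_\mu$ and both their ends $v$. In particular, if $H$ has no resonant cycle, then $\wt H=H$.
\end{lemma}

\begin{proof}
By \eqref{edgeasy}, $\alpha_v$ is the limit of $M_{vv}(-\kappa^2)-(d_v+n_v)\kappa$. The Dirichlet spectra agree since $\wt s_e=s_e$. The sum of the $\rho_{e,v}(\mu)$ over the edges of $\Gamma_\mu$ at $v$ is the residue of $\sum_{e\sim v}m_{e,v}$ at $\mu$, and so it is the same for both operators. Let $\Gamma_\mu$ be a forest, and let $v$ be one of its leaves, with adjacent edge $e$ and other end $w$. The sum at $v$ has a single term, so $\wt\rho_{e,v}(\mu)=\rho_{e,v}(\mu)$. By \eqref{resprod} also $\wt\rho_{e,w}(\mu)=\rho_{e,w}(\mu)$. We remove $e$ from the forest, subtract its contribution from the sum at $w$, and repeat. If every $\Gamma_\mu$ is a forest, then $\wt m_{e,v}$ and $m_{e,v}$ have the same poles and residues, and the Borg--Marchenko theorem gives $\wt V=V$ on $e$.
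\end{proof}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be an admissible metric graph with $E$ internal edges. Let $\Theta$ be a sufficient set of fluxes, for example $\{0,\pi\}^{\cE}$ or almost any set of $2E+2$ fluxes. Let $H$ and $\wt H$ be Schr\"odinger operators on $\Gamma$ with integrable potentials $V,\wt V$ and $\delta$-couplings $\alpha,\wt\alpha$ that are isospectral at every $\theta\in\Theta$. Then
\[
\wt V=V\ \text{ almost everywhere}\qquad\text{and}\qquad\wt\alpha=\alpha
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\Gamma$ is compact and has at least three vertices, and $H$ is non-resonant;
\item[(ii)] $\Gamma$ is non-compact, or compact without a balanced set, and $H$ has no resonant cycle.
\end{itemize}
Moreover, on any admissible graph an operator without resonant cycles admits no non-constant continuous deformation that is isospectral at every $\theta\in\Theta$.
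\end{theorem}

\begin{proof}
By Corollary~\ref{cor:Bloch} the operators are Bloch isospectral. In each case Proposition~\ref{prop:open} or Proposition~\ref{prop:compact} gives $\wt M=M$. In each case $H$ has no resonant cycle, so Lemma~\ref{lem:peel} applies.
\end{proof}

By Lemma~\ref{lem:gen} the assumptions on $H$ hold for every potential after almost every constant shift on the edges. For typical lengths something can be said about all potentials.

\begin{cor}
\label{cor:finite}
Let the combinatorial graph underlying $\Gamma$ have no parallel edges. For almost every choice of the edge lengths the following holds for every $H$. There are only finitely many $\mu$ for which $\Gamma_\mu$ contains a cycle, and an operator $\wt H$ with $\wt M=M$ is determined by its finitely many residues $\wt\rho_{e,v}(\mu)$ at these points. This applies to every operator that is joined to $H$ by a continuous Bloch isospectral deformation. If $\Gamma$ is non-compact or has no balanced set, it applies to every operator that is Bloch isospectral to $H$.
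\end{cor}

\begin{proof}
A cycle has at least three edges $e,f,f'$. If $\mu_{e,j}$ is also a Dirichlet eigenvalue of $f$ and of $f'$, then by \eqref{dirasy} both $jl_f/l_e$ and $jl_{f'}/l_e$ lie within $C/j$ of an integer, where $C$ depends on $H$. For fixed $C$, and within a bounded set of ratios $(l_f/l_e,l_{f'}/l_e)$, this condition defines a set of measure $O(j^{-2})$. By the Borel--Cantelli lemma, for almost all lengths and every $C\in\N$ it holds for only finitely many $j$. The remaining statements follow from Lemma~\ref{lem:peel}, the Borg--Marchenko theorem and Propositions~\ref{prop:open} and~\ref{prop:compact}.
\end{proof}

The infinite-dimensional isospectral tori of the circle therefore have no counterpart on such graphs. Finite-dimensional families do exist, so resonant cycles must be excluded in Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:deform}
On every admissible graph, and for every $\alpha$, there is a smooth family of pairwise different, edgewise real-analytic, Bloch isospectral potentials that depends on $E-|\cV|\geq1$ parameters.
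\end{prop}

\begin{proof}
Fix $\mu\in\R$ and let $\varphi_e(x)=\sqrt{2/l_e}\,\sin(\pi x/l_e)$. For $y\in\R^{\cE}$ define
\[
V^y_e(x)=\mu-\frac{\pi^2}{l_e^2}-2\,\frac{\ud^2}{\ud x^2}\log\Big(1+(\ue^{y_e}-1)\int_0^x\varphi_e(t)^2\,\ud t\Big).
\]
This is an isospectral flow from \cite[Chapter 5]{PT}. The Dirichlet spectrum of $e$ does not depend on $y$, and its lowest point is $\mu$. The residues at $\mu$ are $c_e\ue^{y_e}$ at the initial vertex and $c_e\ue^{-y_e}$ at the terminal vertex, where $c_e=2\pi^2/l_e^3$. All other residues are independent of $y$. In particular, different $y$ give different potentials. By the Herglotz representation and \eqref{edgeasy}, the matrix $M$ depends on $y$ only through
\[
\Phi(y)=\Big(\sum_{e\sim v}c_e\,\ue^{\pm y_e}\Big)_{v\in\cV},
\]
where the upper sign applies if $v$ is the initial vertex of $e$. A vector $z\in\R^{\cV}$ is orthogonal to the range of $\ud\Phi(y)$ if and only if $z_v\ue^{y_e}=z_w\ue^{-y_e}$ for every edge $e$ from $v$ to $w$. If $z\neq0$, then no entry of $z$ vanishes, and the signed sum of $y$ around every cycle is zero. Hence $\Phi$ is a submersion at any $y$ with a non-zero sum around some cycle. Near such a point the level set of $\Phi$ is a manifold of dimension $E-|\cV|$, which is positive because $2E\geq3|\cV|$. On it $M$ and all $s_e$ are constant, and so is $F$.
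\end{proof}

\begin{rem}
On a $3$-edge-connected graph the lengths need not be known in advance. If two operators on the same combinatorial graph are isospectral at every flux in a sufficient set, their secular functions agree up to a constant factor. This factor does not depend on $\theta$, since $Q\to1$ as $\lambda\to-\infty$. Hence \eqref{Wequal} still holds. For a cycle, the rate of decay of $W_h(g(-\kappa^2))$ is its length. Step 3 in the proof of Proposition~\ref{prop:span}, where now $m=1$ for every edge, shows that the lengths of the cycles determine those of the edges. For the Laplacian on $3$-connected graphs this is due to Rueckriemen \cite{Rue}.
\end{rem}

\begin{rem}
Tadpoles and leaves are not covered, and they cannot simply be allowed. The potential on a tadpole enters $M$ only through $s_e$ and the Hill discriminant, and on a tree the fluxes have no effect at all. We also do not claim that the number $2E+2$ is optimal. We do not know the least number of fluxes that determines a generic integrable potential.
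\end{rem}

\end{document}
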